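\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\waist}{waist}
\DeclareMathOperator{\trunk}{trunk}
\DeclareMathOperator{\inte}{int}

\numberwithin{equation}{section}

\begin{document}

\title{Waist, trunk and parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K10}
\keywords{knots, closed incompressible surface, level sphere, waist, trunk}

\begin{abstract}
We give a short, self-contained proof of Ozawa's theorem that the waist of a knot is at most one third of its trunk.
We show by counting modulo two that a closed incompressible surface in the knot complement cuts out, from some level sphere, three regions which can be completed to compressing disks.
The surface is never moved once it is in general position.
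In particular, the proof needs no cancellation of saddles, no thin/thick decomposition and no induction on critical points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Waist of knots}
We begin with two invariants introduced by Ozawa (\cite{O}).
We work in the smooth category, and closed surfaces are connected and of positive genus (see Section \ref{further} for disconnected surfaces).

Let $K$ be a knot in $S^3$ and $F$ a closed surface disjoint from $K$.
A loop in $F$ is {\em essential} if it bounds no disk in $F$.
A {\em compressing disk} for $F$ is a disk $D\subset S^3$ such that $D\cap F=\partial D$ is essential, and $F$ is {\em incompressible} in $S^3-K$ if every compressing disk meets $K$.
Put
\[
\waist(F)=\min_D|D\cap K|,\qquad \waist(K)=\max_F\waist(F),
\]
where $D$ ranges over the compressing disks transverse to $K$, and $F$ over the closed incompressible surfaces in $S^3-K$.
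The trivial knot has waist $0$ by convention.

\subsection{Trunk of knots}
A {\em height function} for $K$ is a Morse function $h:S^3\to\mathbb{R}$ which has exactly two critical points and restricts to a Morse function on $K$.
Its regular levels are 2-spheres.
Minimizing over all height functions, put
\[
\trunk(K)=\min_h\max_{t\in\mathbb{R}}|h^{-1}(t)\cap K|.
\]

\subsection{The inequality and three caps}
Our purpose is to give a simpler proof of the main theorem of \cite{O}, where the bound is also shown to be sharp.

\begin{theorem}[Ozawa]\label{main}
Every knot $K$ satisfies
\[
\waist(K)\le\frac{\trunk(K)}{3}.
\]
\end{theorem}

A {\em cap} for $F$ is a compact connected planar surface $P\subset S^3$, transverse to $F$, such that $P\cap F=\partial P$ and exactly one loop of $\partial P$ is essential in $F$.
A cap can be completed to a compressing disk without new intersections with $K$ (Lemma \ref{cap}).
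If $S$ is a level sphere transverse to $F$, we call the closures of the components of $S-F$ the {\em regions} of $S$.
We say that $F$ is {\em generic} if it misses the two critical points of $h$, and $h|_F$ is a Morse function with distinct critical values.
Theorem \ref{main} follows at once from the next statement.

\begin{theorem}\label{three}
Let $h$ be a height function for $K$, and $F$ a generic closed incompressible surface in $S^3-K$.
Then some level sphere transverse to $F$ and $K$ has at least three regions which are caps.
\end{theorem}

The idea is as follows.
If no level has three caps, then a parity count shows both that $F$ is a torus and that the caps line up along a trivial knot $J$.
A disk bounded by $J$ then contains a cap on the side of $F$ away from $K$, which is impossible.

\subsection{Earlier work}
The proof in \cite{O} sorts the saddles of $F$ into four types and cancels two of these types by isotopies.
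If a saddle has three essential loops, the inequality is read off near that saddle.
Otherwise $F$ is a torus, and if the inequality fails, this torus is isotoped to a standard one by an induction on its thin/thick decomposition.
A condition on the level loops has to be carried through these isotopies.
The proof below has neither the isotopies nor the division into cases, and it uses only transversality, flows of vector fields and the topology of surfaces.

The following ingredients have earlier sources.
\begin{itemize}
\item The completion of a cap to a compressing disk is a standard cut and paste argument, used for the same purpose in \cite{O}.
\item The graph of regions and essential loops is Zupan's essential connectivity graph. He showed that for a knotted torus it has three endpoints at some level, by quoting the torus case of Ozawa's proof (\cite{Z}).
\item Guo and Li threaded a loop through the level regions of a knotted solid torus (\cite{GL}), using a re-embedding theorem of Scharlemann and Schultens (\cite{SS}). Kavi, Wu and Li observed that this loop meets exactly the regions of the solid torus with an odd number of essential loops, and their count of caps gives another route to the torus case (\cite{KWL}). These works are the closest to our construction of $J$. A related unknotting criterion is due to Coward and Hass (\cite[Proposition 3.1]{CH}).
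\item Our last step is a mod $2$ form of the classical argument that a satellite of a non-trivial knot is non-trivial.
\end{itemize}
Here the parity is obtained before the genus of $F$ is known, and it yields both the genus and the loop.
No result of the papers above is assumed.

\section{Proofs}

Let $F$ be a closed incompressible surface in $S^3-K$.
It divides $S^3$ into two compact 3-manifolds $V$ and $W$, named so that $K\subset V$.

\begin{lemma}\label{cap}
Every cap $P$ lies in $V$.
If $P$ is transverse to $K$, then $|P\cap K|\ge\waist(F)$.
\end{lemma}

\begin{proof}
The cap lies on one side of $F$.
On that side take a collar $F\times[0,1]$ of $F=F\times\{0\}$ which misses $K$ and meets $P$ in $\partial P\times[0,1]$.
The inessential loops of $\partial P$ bound disks $E_j\subset F$.
These disks miss the essential loop, and any two are disjoint or nested since $F$ is not a sphere.
Choose depths $d_j\in(0,1)$ with $d_j>d_k$ whenever $E_j\subset\inte E_k$, and replace each annulus $\partial E_j\times[0,d_j]\subset P$ by the disk $E_j\times\{d_j\}$.
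The result is a compressing disk on the same side as $P$, and it agrees with $P$ near $K$.
Since every compressing disk meets $K$, both assertions follow.
\end{proof}

\begin{proof} (of Theorem \ref{three})
Choose level spheres $S_0,\ldots,S_n$, in ascending order and transverse to $F$ and $K$, so that $F$ lies strictly between $S_0$ and $S_n$, and the closed slab $B_i$ between $S_{i-1}$ and $S_i$ contains exactly one critical point of $h|_F$.
As $F$ is orientable, one component of $F\cap B_i$ is a disk or a pair of pants, and the others are annuli.

Consider the graph whose vertices are the regions of $S_i$ and whose edges are the loops of $F\cap S_i$ essential in $F$.
It is a forest, because every loop separates $S_i$.
The {\em degree} of a region is the number of its essential boundary loops, so the caps of $S_i$ are the vertices of degree one.

Suppose that no $S_i$ has three caps.
A forest with an edge has at least two vertices of degree one, and it has at least three if some vertex has degree greater than two.
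Hence the following holds.
\begin{description}
\item[Condition $(*)$] Every region has degree at most two. Each $S_i$ has exactly two caps if it contains an essential loop, and none otherwise.
\end{description}

\begin{claim}\label{even}
Each component of $F\cap B_i$ has zero or two essential boundary loops.
\end{claim}

\begin{proof}
By Lemma \ref{cap} and $(*)$, every region in $W$ has degree zero or two.
Each essential loop borders exactly one region in $W$, so $S_{i-1}$ and $S_i$ each contain an even number of essential loops.
An annulus of $F\cap B_i$ accounts for zero or two of them.
So the one remaining component also accounts for an even number, and it has at most three boundary loops.
\end{proof}

\begin{claim}\label{torus}
Some $S_i$ has caps, and $F$ is a torus.
\end{claim}

\begin{proof}
The spheres $S_i$ cut $F$ into planar pieces.
If all the cutting loops were separating in $F$, then $F$ would be a sphere.
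So one of them is essential, and its level has caps.

Now cut $F$ along the essential cutting loops only.
Each resulting component $A$ contains a piece $X$ with an essential boundary loop, and $X$ has exactly two such loops by Claim \ref{even}.
If $X$ is an annulus, then $A=X$.
Otherwise $X$ is a pair of pants whose third loop bounds a disk $E\subset F$.
Since $E$ contains no essential loop, it lies outside $X$, and $A=X\cup E$.
Thus every $A$ is an annulus, and $\chi(F)=0$.
\end{proof}

\begin{claim}\label{unknot}
There is a trivial knot $J\subset\inte V$ which meets some cap $P$ transversely in exactly one point.
\end{claim}

\begin{proof}
Fix a slab $B$, and let $p$ be the critical point of $h|_F$ in $B$.
The gradient $\nabla h$ is normal to $F$ at $p$, so $\varepsilon\nabla h$ points into $V$ at $p$ for one sign $\varepsilon=\pm1$.
There is a vector field $\xi$ on $B$ with $dh(\xi)=\varepsilon$ which, at every point of $F\cap B$, is tangent to $F$ or points into $V$.
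Indeed, use $\varepsilon\nabla h/|\nabla h|^2$ near $p$ and away from $F$, use fields tangent to $F$ near the regular points of $h|_F$, and patch these by a partition of unity.

The flow of $\xi$ runs from one boundary sphere $S'$ of $B$ to the other, $S$, and a flow line starting in $V$ (resp. $\inte V$) stays in $V$ (resp. $\inte V$).
So $V\cap B$ deformation retracts onto $V\cap S$, and each component $M$ of $V\cap B$ contains exactly one region $R$ of $S$, together with the regions of $S'$ in $V$ which flow into $R$.
The boundary loops of all these regions are just those of $M\cap F$, which is a union of components of $F\cap B$.
By Claim \ref{even}, the degrees of these regions have an even sum.
By $(*)$, this means that
\begin{center}
{\em $R$ is a cap if and only if exactly one cap of $S'$ flows into $R$.}
\end{center}
Consequently:
\begin{enumerate}
\item if both spheres have caps, then the two caps of $S'$ flow into the two caps of $S$, one into each;
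\item if only one sphere has caps, then it is $S'$, and its two caps flow into the same region of $S$.
\end{enumerate}

By Claim \ref{torus}, we can take a maximal run $S_a,\ldots,S_b$ of consecutive spheres having caps, and $0<a\le b<n$.
In each of the slabs $B_a,\ldots,B_{b+1}$, take two flow lines, one starting in the interior of each cap of its sphere $S'$.
By (1) and (2), each cap of $S_a,\ldots,S_b$ contains one endpoint of a line from above and one of a line from below.
By (2), the two endpoints on $S_{a-1}$ lie in a single region, and so do the two on $S_{b+1}$.
Join each of these pairs of endpoints by an arc (possibly constant) in the interior of its region.

This gives a knot $J\subset\inte V$, made of a bottom arc, a top arc, and two arcs between them on which $h$ is weakly monotone.
After slightly tilting the horizontal arcs and rounding corners, $J$ has only one maximum and one minimum, so it is trivial.
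It crosses each cap of $S_a$ exactly once.
\end{proof}

Let $\Delta$ be a disk bounded by $J$, in general position with respect to $F$ and $P$.
The compact 1-manifold $\Delta\cap P$ has an even number of endpoints.
One is $J\cap P$ and the others form $\Delta\cap\partial P$, so $|\Delta\cap\partial P|$ is odd.
Each loop of $\Delta\cap F$ which is inessential in $F$ meets $\partial P$ an even number of times.
The essential ones are mutually parallel in the torus $F$, so they all meet $\partial P$ with the same parity.
Hence essential loops exist, and each of them meets $\partial P$ an odd number of times.

Among these essential loops take one which is innermost in $\Delta$, and let $Q$ be the closure of the component of $\Delta-F$ just inside it.
Then $Q$ is a cap and $|\partial P\cap\partial Q|$ is odd.
But $P$ and $Q$ are both properly embedded in $V$ by Lemma \ref{cap}.
So $\partial P\cap\partial Q$ is the boundary of the compact 1-manifold $P\cap Q$, and has an even number of points.
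This contradiction proves Theorem \ref{three}.
\end{proof}

\begin{proof} (of Theorem \ref{main})
We may assume that $K$ is non-trivial.
Let $h$ realize $\trunk(K)$, and let $F$ be any closed incompressible surface in $S^3-K$.
A small isotopy in $S^3-K$ makes $F$ generic and does not change $\waist(F)$.
By Theorem \ref{three}, some level sphere $S$ transverse to $K$ has three caps $P_1,P_2,P_3$ among its regions.
By Lemma \ref{cap},
\[
3\waist(F)\le\sum_{j=1}^{3}|P_j\cap K|\le|S\cap K|\le\trunk(K).\qedhere
\]
\end{proof}

\section{Further remarks}\label{further}
Nothing changes if disconnected surfaces are allowed in the definition of the waist.
Let $F_0$ be a component of such a surface $F$.
A compressing disk for $F_0$ in general position contains a cap for $F$, just inside an innermost essential loop.
The construction in Lemma \ref{cap} then gives $\waist(F_0)\ge\waist(F)\ge1$.
So $F_0$ is incompressible, and the bound for $F_0$ implies the bound for $F$.

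In the proof of Theorem \ref{three}, the knot serves only to exclude caps from $W$.
Hence any generic closed surface in $S^3$ which has no compressing disk on one of its sides has three caps in some level sphere.

\bibliographystyle{amsplain}
\begin{thebibliography}{9}

\bibitem{CH} A. Coward and J. Hass, {\em Topological and physical knot theory are distinct}, arXiv:1203.4019.

\bibitem{GL} Q. Guo and Z. Li, {\em Width of a satellite knot and its companion}, Algebr. Geom. Topol. {\bf 18} (2018), 1--13.

\bibitem{KWL} N. Kavi, W. Wu and Z. Li, {\em Trunk of satellite and companion knots}, arXiv:1812.03390.

\bibitem{O} M. Ozawa, {\em Waist and trunk of knots}, Geom. Dedicata {\bf 149} (2010), 85--94; arXiv:0905.4340.

\bibitem{SS} M. Scharlemann and J. Schultens, {\em 3-manifolds with planar presentations and the width of satellite knots}, Trans. Amer. Math. Soc. {\bf 358} (2006), 3781--3805.

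\bibitem{Z} A. Zupan, {\em A lower bound on the width of satellite knots}, arXiv:1008.2047.

\end{thebibliography}

\end{document}
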